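\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{Conj}{Erd\H{o}s Conjecture}
\newtheorem*{BW}{Bernstein--Widder Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Length functions of lemniscates:\\ the exact range of exponential convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
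Kuznetsova and Tkachev proved that, between critical values, the length of the plane curve $\ln|f|=t$ is a bilateral Laplace transform of a positive measure. We replace the hypotheses of their theorem by necessary and sufficient conditions. On a Riemannian manifold the conclusion holds for all harmonic functions if and only if the dimension is two and the line element is locally $\sum|h_\nu(z)|^2|dz|$ with analytic $h_\nu$. Positivity of the Hankel matrix of any fixed order has its own pointwise criterion. When critical points are allowed, a weighted length function is such a transform if and only if it is smooth, and we find all weights for which this happens. In the plane we determine all the representing measures. We also prove the sharp bound for the length of the preimage of a segment under a monic polynomial, and we extend the recent solution of the Erd\H{o}s--Herzog--Piranian problem from the circle to all its arcs.
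\end{abstract}

\noindent\textbf{Keywords:} lemniscate, exponentially convex function, Hankel matrix, harmonic level sets, sum of squares.

\section{Introduction}

For an analytic function $f$ we write $E_f(t)$ for the set where $\ln|f(z)|=t$, and $|E|$ stands for the length of $E$. Much of the interest in the function $|E_f(t)|$ comes from a problem of Erd\H{o}s, Herzog and Piranian \cite{EHP}.

\begin{Conj}
Among monic polynomials $P$ of degree $n$, the length $|E_P(0)|$ is largest for $Q_n(z)=z^n-1$.
\end{Conj}

Let $c_n$ be the supremum of these lengths. Eremenko and Hayman \cite{EH} showed that it is attained and that $c_n\le 9.173\,n$. Fryntov and Nazarov \cite{FN} obtained $c_n=2n+O(n^{7/8})$, and Tao \cite{Tao} proved the conjecture for large $n$. The recent preprint of Zhang \cite{Zhang}, which uses computer-assisted estimates in a finite range of degrees, gives $c_n=|E_{Q_n}(0)|$ for all $n$.

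The dependence of the length on $t$ was studied by Kuznetsova and Tkachev \cite{KT}. Their main result, \cite[Theorem 1]{KT}, concerns a plane region swept out by closed level curves of $f$ and free of zeros and critical points of $f$. If $w$ is analytic there and
\[
L_w(t)=\int_{E_f(t)}|w(z)|^2\,|dz|,
\]
the integral being taken within the region, then for $L=L_w$ all the Hankel matrices
\[
H_k(L;t)=\bigl(L^{(i+j)}(t)\bigr)_{i,j=0}^k
\]
are non-negative definite. Consequently $L_w$ is \emph{exponentially convex}, that is,
\begin{equation}\label{laplace}
L(t)=\int_{-\infty}^{+\infty}e^{xt}\,d\sigma(x)
\end{equation}
with a positive measure $\sigma$.

This theorem has two restrictions: the ambient space is the plane, and critical points are excluded. Concerning the first, the best result we know is that of Adamowicz and Veronelli \cite{AV}, who extended the planar work of Alessandrini \cite{Al}. They proved that on a surface the length functions of all harmonic functions on annuli are logarithmically convex if and only if the Gaussian curvature is non-positive. This deals with the single matrix $H_1$. Concerning the second, it is remarked in \cite{KT} that the length of a polynomial lemniscate is only H\"older continuous at critical levels. Our aim is to replace both restrictions by exact conditions, for Hankel matrices of every order.

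\subsection{Main results}

\begin{definition}
Let $M$ be a Riemann surface or a smooth Riemannian manifold. A \emph{lemniscate region} is a triple $(\U,u,\I)$, where $\U\subset M$ is a domain, $\I$ is an open interval and $u:\U\to\I$ is a non-constant proper harmonic function. The region is \emph{regular} if $u$ has no critical points. We put $E(t)=u^{-1}(t)$.
\end{definition}

A \emph{density} on a Riemann surface is an expression $\lambda=\lambda(z)|dz|$ whose coefficient is non-negative and $C^\infty$ in every chart. Its \emph{length function} is
\[
L_\lambda(t)=\int_{E(t)}\lambda,\qquad t\in\I .
\]
The line element of a conformal metric is a density. The setting of \cite{KT} is $M=\C$, $u=\ln|f|$, $\lambda=|w|^2|dz|$.

\begin{definition}
A density is \emph{$k$-positive} if the Hermitian matrix
\[
\A_k=\bigl(\partial^i\bar\partial^j\lambda\bigr)_{i,j=0}^k
\]
is non-negative definite at every point. It is a \emph{sum of squares} if locally $\lambda=\|w(z)\|^2|dz|$, where $w=(h_1,h_2,\dots)$ is an analytic function with values in $\ell^2$.
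\end{definition}

Neither property depends on the chart (see Lemma~\ref{lem:inv}).

\begin{theorem}\label{th:main}
Let $\lambda$ be a density on a Riemann surface and let $k\ge1$.
\begin{enumerate}
\item[A)] The matrix $H_k(L_\lambda;t)$ is non-negative definite for every regular lemniscate region and every $t\in\I$ if and only if $\lambda$ is $k$-positive.
\item[B)] The function $L_\lambda$ is exponentially convex for every regular lemniscate region if and only if $\lambda$ is a sum of squares.
\end{enumerate}
\end{theorem}

The theorem of Kuznetsova and Tkachev is the ``if'' part of B) for a single square. The criterion of Adamowicz and Veronelli is the case $k=1$ of A), because a metric is $1$-positive exactly when its curvature is non-positive. The conditions for different $k$ are all different: near the origin, the density
\[
(1+|z|^2+\dots+|z|^{2k}-|z|^{2k+2})\,|dz|
\]
is $k$-positive but not $(k+1)$-positive.

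The derivative formulas in \cite{KT} are first obtained on manifolds of arbitrary dimension, so it is natural to ask what is true there. Even the weakest conclusion fails.

\begin{theorem}\label{th:dim}
Every smooth Riemannian manifold of dimension $p\ge3$ contains a regular lemniscate region for which the $(p-1)$-dimensional area of $E(t)$ is not a convex function of $t$.
\end{theorem}

Together the two theorems give a complete classification.

\begin{corollary}\label{cor:class}
Let $M$ be an oriented Riemannian manifold of dimension $p\ge2$. The measure of $E(t)$ is exponentially convex for all regular lemniscate regions if and only if $p=2$ and the line element of $M$ is a sum of squares. This is the case for flat surfaces, for surfaces of constant negative curvature and for minimal surfaces in $\R^3$. It is not the case for all minimal surfaces in $\R^4$.
\end{corollary}

\begin{proof}
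Only the examples need comment. Up to a constant factor, their line elements are locally $|dz|$, $\sum_{\nu\ge0}|z^\nu|^2|dz|$ and, by the Weierstrass representation, $(|h_1|^2+|h_2|^2)|dz|$. The curve $(z,z^2/2)$ in $\C^2$ has $\lambda(z)=(1+|z|^2)^{1/2}$, and $\partial^2\bar\partial^2\lambda(0)<0$.
\end{proof}

We next drop regularity. On a Riemann surface let $\tau=u+iu^*$ be a local analytic completion of $u$, and put $g=1/\tau'(z)$. For $u=\ln|f|$ this is $g=f/f'$. If $\lambda=\|w\|^2|dz|$, define, as in \cite{KT},
\[
w_{[0]}=w,\qquad w_{[j+1]}=2g\,w_{[j]}'+g'\,w_{[j]} .
\]
These functions are meromorphic, and their poles can only be critical points of $u$.

\begin{theorem}\label{th:crit}
Let $\lambda$ be a sum of squares and let $(\U,u,\I)$ be an arbitrary lemniscate region on a Riemann surface.
\begin{enumerate}
\item[A)] For $k\ge1$, we have $L_\lambda\in C^{2k}(\I)$ if and only if $w_{[1]},\dots,w_{[k]}$ have no poles in $\U$. In that case $H_k(L_\lambda;t)$ is non-negative definite for all $t\in\I$, critical values included.
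\item[B)] The following are equivalent:
\begin{enumerate}
\item[(i)] $L_\lambda$ is exponentially convex on $\I$;
\item[(ii)] $L_\lambda\in C^\infty(\I)$;
\item[(iii)] near each critical point $c$ of $u$ we have $\lambda=\|h(\tau)\|^2|d\tau|$, where $h$ is an $\ell^2$-valued function analytic near $\tau(c)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $L_w$, condition (iii) says that near each critical point $w^2f/f'$ is the square of an analytic function of $f$. It holds, for example, for $f=1+z^3$ and $w=z$.

If the density does not vanish at the critical points, the obstruction has a definite shape and sign. Near a point $c$ there is a coordinate $\eta$ with
\begin{equation}\label{eta}
\tau-\tau(c)=\eta^q .
\end{equation}
We call $q$ the \emph{degree} of $c$, and denote by $\lambda_c$ the coefficient of $\lambda$ at $c$ in this coordinate. For $\lambda=|dz|$ and $u=\ln|f|$ one has $\lambda_c=|q!\,f(c)/f^{(q)}(c)|^{1/q}$.

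\begin{theorem}\label{th:cusp}
Let $\lambda$ be a density, let $T\in\I$ be a critical value of $u$, and let $q\ge2$ be the largest degree of a point of $E(T)$. Then, as $t\to T$,
\[
L_\lambda(t)=L_\lambda(T)-\kappa_q\Bigl(\sum_c\lambda_c\Bigr)|t-T|^{1/q}+o\bigl(|t-T|^{1/q}\bigr),
\]
where $c$ runs over the points of $E(T)$ of degree $q$, and
\[
\kappa_q=\int_{\R}\bigl(|x|^{1/q-1}-|1+ix|^{1/q-1}\bigr)\,dx>0 .
\]
\end{theorem}

Thus for a conformal metric each critical value is a strict local maximum of the length function. In particular, $|E_f(t)|$ is convex on $\I$ only if the region is regular.

In Section~\ref{sec:sigma} we show that in the plane the measure $\sigma$ in \eqref{laplace} is always discrete, and we describe all functions $L_w$ of regular regions.

Our last theorem returns to monic polynomials. It localizes the Erd\H{o}s problem to a part of the target curve.

\begin{theorem}\label{th:arc}
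Let $P$ be a monic polynomial of degree $n\ge2$.
\begin{enumerate}
\item[A)] If $A$ is a line segment with midpoint $v$, then
\[
|P^{-1}(A)|\le 2n\,(|A|/2)^{1/n},
\]
with equality only for $P=(z-z_0)^n+v$.
\item[B)] If $A$ is an arc of the unit circle $\T$ with midpoint $v$ and length $2\alpha\in(0,2\pi)$, then
\[
|P^{-1}(A)|\le 2\int_0^\alpha\Bigl(2\sin\frac\theta2\Bigr)^{1/n-1}d\theta+\bigl(c_n-|E_{Q_n}(0)|\bigr).
\]
If $c_n=|E_{Q_n}(0)|$, then equality holds exactly for $P=(z-z_0)^n+v$.
\end{enumerate}
\end{theorem}

By \cite[Theorem 1.3]{Zhang}, stated above as $c_n=|E_{Q_n}(0)|$, the last bracket in B) vanishes. This gives the following weighted form of the Erd\H{o}s conjecture. It is the only statement of the paper that depends on \cite{Zhang}, and for large $n$ one may use \cite{Tao} instead.

\begin{corollary}\label{cor:weight}
Let $\phi\ge0$ be a non-increasing function on $[0,\pi]$. Among monic polynomials of degree $n$, the integral $\int_{E_P(0)}\phi(|\arg P|)\,|dz|$ is largest for $P=z^n+1$. In particular, this is true of $L_w(0)$ with $w=(P+c)^k$, for any $c\ge0$ and any integer $k\ge0$.
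\end{corollary}

\begin{proof}
Write $\phi$ as an integral of the indicator functions of the sets $\{\phi>y\}$. These sets correspond to arcs with midpoint $1$, or to the whole circle, and $z^n+1$ is extremal for each of them.
\end{proof}

\section{Proof of the main results}

\subsection{Preliminaries}

We use the following classical fact; see \cite{Be} and \cite[Ch.~VI]{Wi}.

\begin{BW}
A function $L$ on an open interval has a representation \eqref{laplace} there if and only if it is $C^\infty$ and $H_k(L;t)$ is non-negative definite for all $k$ and $t$. The measure $\sigma$ is unique.
\end{BW}

Until Section~\ref{sec:dim}, $M$ is a Riemann surface. Since $u$ is proper, each level contains finitely many critical points, and the critical values are isolated in $\I$.

In a regular region $u$ is a proper submersion. Hence $\U$ is an annulus and every $E(t)$ is one closed curve. The closed form $du^*$ does not vanish along these curves and has the same period $\omega>0$ on each of them. Therefore $\tau=t+i\theta$ maps $\U$ conformally onto the cylinder
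\begin{equation}\label{cyl}
\{\tau:\re\tau\in\I\}/\,i\omega\Z .
\end{equation}

In any region, away from the critical points, $\tau$ is a local coordinate determined up to an imaginary additive constant. Write $\lambda=\Lambda|d\tau|$. Then the complex-valued densities
\begin{equation}\label{lij}
\lambda_{ij}=2^{i+j}\,\partial_\tau^i\bar\partial_\tau^j\Lambda\;|d\tau|
\end{equation}
are well defined off the critical points.

\begin{lemma}\label{lem:der}
If $t$ is not a critical value, then $L_\lambda^{(i+j)}(t)=\int_{E(t)}\lambda_{ij}$ for all $i,j\ge0$.
\end{lemma}

\begin{proof}
The preimage of a short interval around $t$ is a finite union of regular regions. In each of them, $L_\lambda(t)=\int_0^\omega\Lambda(t+i\theta)\,d\theta$ by \eqref{cyl}. Now $2\partial_\tau=\partial_t-i\partial_\theta$ and $2\bar\partial_\tau=\partial_t+i\partial_\theta$, and every term that contains $\partial_\theta$ integrates to zero.
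\end{proof}

\begin{lemma}\label{lem:cont}
If $\mu$ is a continuous complex-valued density on $\U$, then $\int_{E(t)}\mu$ is continuous on $\I$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\mu$ is compactly supported in a chart \eqref{eta}, with $q\ge1$. Normalize $\tau(c)=0$. Then
\begin{equation}\label{chart}
\int_{E(t)}\mu=\int_\R \rho(t+i\theta)\,d\theta,\qquad
\rho(\tau)=\frac1q\,|\tau|^{1/q-1}\sum_{\eta^q=\tau}\mu(\eta).
\end{equation}
The function $\rho$ has bounded support, is continuous for $\tau\ne0$, and satisfies $|\rho(t+i\theta)|\le C|\theta|^{1/q-1}$. Dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:inv}
The property of being $k$-positive and the property of being a sum of squares do not depend on the chart. A sum of squares is $k$-positive for every $k$.
\end{lemma}

\begin{proof}
Under a change $z=z(\zeta)$ the coefficient becomes $\lambda(z)\sqrt{z'}\,\overline{\sqrt{z'}}$. So $w$ is replaced by $w\sqrt{z'}$. For any smooth $F$,
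\[
\partial_\zeta^i\bigl(\sqrt{z'}\,F(z)\bigr)=\sum_{l\le i}B_{il}(\zeta)\,(\partial_z^lF)(z),
\]
with analytic $B_{il}$ and $B_{ii}\ne0$. Hence $\A_k$ is replaced by $B\A_kB^*$ with $B$ invertible. Finally, if $\lambda(z)=\|w(z)\|^2$, then $\A_k$ is the Gram matrix of $w,w',\dots,w^{(k)}$.
\end{proof}

For real-analytic $\lambda$ the next lemma is the coefficient criterion of Calabi \cite{Ca}. Analyticity comes for free, by an argument in the spirit of Bernstein \cite{Be}.

\begin{lemma}\label{lem:sos}
A density that is $k$-positive for all $k$ is a sum of squares.
\end{lemma}

\begin{proof}
Take a chart containing the disk $|z|\le2r$, and let $\lambda\le C$ on that disk. Fix $|z_0|\le r$, and let $m_j(\varrho)\ge0$ be the mean of $\partial^j\bar\partial^j\lambda$ over the circle $|z-z_0|=\varrho\le r$. By Green's formula,
\[
m_j(\varrho)=m_j(0)+4\int_0^\varrho x\ln\frac\varrho x\;m_{j+1}(x)\,dx .
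\]
We have $4\int_0^\varrho x^{2l+1}\ln(\varrho/x)\,dx=\varrho^{2l+2}/(l+1)^2$. Iterating and dropping non-negative terms, we get
\[
C\ge m_0(r)\ge \frac{r^{2j}}{(j!)^2}\,\partial^j\bar\partial^j\lambda(z_0).
\]
The $2\times2$ principal minors of $\A_k$ are non-negative, so
\[
|\partial^i\bar\partial^j\lambda|\le C\,i!\,j!\,r^{-i-j}\qquad\text{for }|z|\le r .
\]
The Taylor remainder of order $N$ at the origin is therefore at most $C(N+1)(|z|/r)^N$. Thus $\lambda=\sum a_{ij}z^i\bar z^j$ for $|z|<r$.

The infinite matrix $(a_{ij})$ is non-negative definite. Hence $a_{ij}=\langle e_i,e_j\rangle$ for some $e_j\in\ell^2$, and $\|e_j\|^2\le Cr^{-2j}$. Put $w=\sum e_jz^j$.
\end{proof}

\subsection{Representations of $L_\lambda$}

Suppose that $\lambda$ is $k$-positive. In the coordinate $\tau$, Lemma~\ref{lem:der} expresses $H_k(L_\lambda;t)$ as an integral of non-negative definite matrices. This proves the ``if'' part of Theorem~\ref{th:main}\,A).

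For the converse we test on small circles, as is done in \cite{AV} for $k=1$. A family of concentric circles detects only the diagonal Taylor coefficients of $\lambda$. The following lemma shows that, by changing the chart, a single diagonal coefficient can be made to reproduce the whole Hermitian form.

\begin{lemma}\label{lem:jet}
Let $b_0,\dots,b_k\in\C$ with $b_k=1$. There is a local coordinate $\zeta=z+O(z^2)$ such that, for $0\le i\le k$, the coefficient of $\zeta^k$ in $z(\zeta)^i\sqrt{z'(\zeta)}$ equals $b_i$. Here $\sqrt1=1$.
\end{lemma}

\begin{proof}
Put $S(z)=\sum_{i=0}^kb_iz^{k-i}$ and $S^2=\sum s_jz^j$, so that $s_0=1$. Define
\[
\zeta=z\Bigl(\sum_{j=0}^k\frac{2k+1}{2k+1-j}\,s_jz^j\Bigr)^{-1/(2k+1)} .
\]
Differentiating $\zeta^{-2k-1}$ gives
\[
\zeta'(z)\,\zeta^{-2k-2}=z^{-2k-2}\sum_{j=0}^ks_jz^j .
\]
Taking square roots, $\sqrt{\zeta'}\,\zeta^{-k-1}=z^{-k-1}\bigl(S(z)+O(z^{k+1})\bigr)$. The coefficient in question is
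\[
\res_{\zeta=0}\ z^i\sqrt{z'(\zeta)}\,\zeta^{-k-1}d\zeta
=\res_{z=0}\ z^i\sqrt{\zeta'(z)}\,\zeta^{-k-1}dz=b_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume that $H_k$ is non-negative definite for all regular regions. Fix a point and any chart $\zeta$ centred at it. Let $\sum\tilde a_{ij}\zeta^i\bar\zeta^j$ be the formal Taylor series of $\lambda$ in this chart. A small punctured disk with $u=\ln|\zeta|$ is a regular region. Its length function satisfies
\[
L_\lambda(t)=2\pi\sum_{j=0}^k\tilde a_{jj}\,e^{(2j+1)t}+O\bigl(e^{(2k+2)t}\bigr),\qquad t\to-\infty .
\]
The remainder obeys the same bound after any number of differentiations in $t$. Indeed, the operator $\zeta\partial+\bar\zeta\bar\partial$ preserves the class of smooth functions vanishing to order $2k+1$ at the origin.

Let $D=d/dt$ and $Q(x)=\prod_{j=0}^{k-1}(x-2j-1)$. Then $Q(D)^2L_\lambda$ is the value of the quadratic form $H_k(L_\lambda;t)$ on the coefficient vector of $Q$. Hence
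\[
0\le Q(D)^2L_\lambda(t)=2\pi\,Q(2k+1)^2\,\tilde a_{kk}\,e^{(2k+1)t}+O\bigl(e^{(2k+2)t}\bigr),
\]
and $\tilde a_{kk}\ge0$. This holds in every chart.

Now let $\sum a_{ij}z^i\bar z^j$ be the formal Taylor series of $\lambda$ in one fixed chart $z$, and take $\zeta$ from Lemma~\ref{lem:jet}. In the chart $\zeta$ the series becomes $\sum a_{ij}\,z^i\sqrt{z'}\;\overline{z^j\sqrt{z'}}$. Therefore
\[
0\le\tilde a_{kk}=\sum_{i,j=0}^ka_{ij}\,b_i\bar b_j
\]
whenever $b_k=1$. By homogeneity and continuity the inequality holds for all $b\in\C^{k+1}$. Since $\partial^i\bar\partial^j\lambda(0)=i!\,j!\,a_{ij}$, the density is $k$-positive. This proves A).

By A) and the Bernstein--Widder theorem, all length functions of regular regions are exponentially convex if and only if $\lambda$ is $k$-positive for all $k$. So B) follows from Lemmas~\ref{lem:inv} and~\ref{lem:sos}.
\end{proof}

\begin{remark}
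For a metric with curvature $K$ and Laplace--Beltrami operator $\Delta$, a computation with Taylor coefficients gives
\[
\det\A_1=-\tfrac14\lambda^4K,\qquad
\det\A_2=\tfrac1{64}\lambda^9K^2\bigl(\Delta\ln|K|-4K\bigr)\quad(K\ne0).
\]
So for $K<0$ the $3\times3$ Hankel inequality holds for all regular regions exactly when $\Delta\ln|K|\ge4K$. Equality here is Ricci's condition for the metric of a minimal surface in $\R^3$.
\end{remark}

\subsection{Critical levels}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Away from the critical points, $\Lambda=\|w\sqrt g\|^2$ and
\[
2\partial_\tau\bigl(w_{[j]}\sqrt g\bigr)=2g\bigl(w_{[j]}\sqrt g\bigr)'=w_{[j+1]}\sqrt g .
\]
Hence $\lambda_{ij}=\langle w_{[i]},w_{[j]}\rangle\,|dz|$. In particular, $w_{[j]}$ has a pole at $c$ exactly when $\lambda_{jj}$ is unbounded near $c$. This does not depend on the choice of $w$ or of the chart.

A) Suppose that $w_{[1]},\dots,w_{[k]}$ have no poles. Then the densities $\lambda_{ij}$ with $i,j\le k$ are continuous on $\U$. By Lemmas~\ref{lem:der} and~\ref{lem:cont}, each derivative of $L_\lambda$ of order at most $2k$ extends continuously across the isolated critical values, and $L_\lambda$ itself is continuous. Thus $L_\lambda\in C^{2k}(\I)$, and
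\[
L_\lambda^{(i+j)}(t)=\int_{E(t)}\langle w_{[i]},w_{[j]}\rangle\,|dz|,\qquad 0\le i,j\le k,
\]
for every $t\in\I$. So $H_k$ is an integral of Gram matrices.

Conversely, let $L_\lambda\in C^{2k}(\I)$, let $T$ be a critical value, and let $j\le k$. Take a continuous function $\chi$ with $0\le\chi\le1$ that vanishes near the critical points. Since $\lambda_{jj}\ge0$,
\[
\int_{E(T)}\chi\lambda_{jj}=\lim_{t\to T}\int_{E(t)}\chi\lambda_{jj}\le\lim_{t\to T}L_\lambda^{(2j)}(t)=L_\lambda^{(2j)}(T).
\]
Therefore $\lambda_{jj}$ is integrable on $E(T)$. Each critical point $c\in E(T)$ lies on a smooth arc of $E(T)$. A pole at $c$ would give $\|w_{[j]}\|^2\ge \mathrm{const}\cdot|z-c|^{-2}$ near $c$, which is not integrable along this arc.

B) Clearly (i) implies (ii). By A) and the Bernstein--Widder theorem, (ii) implies (i). Also by A), condition (ii) is equivalent to the absence of poles in all the $w_{[k]}$. If (iii) holds, then $\lambda_{jj}=4^j\|h^{(j)}(\tau)\|^2|d\tau|$ is bounded near each critical point, so there are no poles.

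It remains to derive (iii) from the absence of poles. In the chart \eqref{eta} we have $g=\eta^{1-q}/q$. If $w=\sum_{j\ge0}e_j\eta^j$, then by induction
\[
w_{[k]}=\sum_{j\ge0}e_j\,\eta^{j-kq}\prod_{l=0}^{k-1}\frac{2j+1-(2l+1)q}{q}.
\]
Taking $k>j/q$, we see that $e_j=0$ unless $2j+1$ is an odd multiple of $q$. If $q$ is even, then $w\equiv0$ and (iii) is trivial. If $q$ is odd, then $w=\eta^{(q-1)/2}\,\tilde h(\eta^q)$ with $\tilde h$ analytic. Hence $\lambda=q^{-1}\|\tilde h(\tau-\tau(c))\|^2|d\tau|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cusp}]
Assume $T=0$ and split $\lambda$ by a smooth partition of unity. The part supported away from the critical points contributes a smooth function of $t$.

Consider a part $\mu$ supported in a chart \eqref{eta} and equal to $\lambda$ near the critical point $c$. Let $c$ have degree $1/s\ge2$, and normalize $\tau(c)=0$. In \eqref{chart} the function $\rho$ vanishes for $|\tau|\ge R$, say. For $0<|\tau|\le2R$ we have
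\[
\rho=\lambda_c|\tau|^{s-1}+\rho_1,\qquad |\rho_1|\le C|\tau|^{2s-1},\qquad|\nabla\rho_1|\le C|\tau|^{2s-2}.
\]
The substitution $\theta=|t|x$ gives
\[
\int_{-R}^R\bigl(|t+i\theta|^{s-1}-|\theta|^{s-1}\bigr)\,d\theta=-\kappa_{1/s}\,|t|^s+o(|t|^s).
\]
For $\rho_1$ we use the first bound when $|\theta|\le|t|$ and the second bound when $|\theta|>|t|$. This yields
\[
\int_{-R}^R|\rho_1(t+i\theta)-\rho_1(i\theta)|\,d\theta=O\bigl(|t|^{2s}\ln(1/|t|)\bigr)=o(|t|^s).
\]
We now sum over the critical points of $E(0)$. Those of degree less than $q$ contribute $o(|t|^{1/q})$.
\end{proof}

\subsection{Higher dimensions}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
First let $M=\R^p$, and let $L(t)$ be the area of $E(t)$ in a regular region. Put $v=1/|\nabla u|$ and $\nu=v\nabla u$. Let $B$ be the second fundamental form of $\Sigma=E(t)$, and let $H=\Div\nu$ be its mean curvature.

The level sets move with normal velocity $v$. The standard variation formulas are
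\[
(dS)^{\textstyle\cdot}=vH\,dS,\qquad \dot H=-\Delta_\Sigma v-|B|^2v .
\]
The Laplace equation $\Div(\nu/v)=0$ gives $\dot v=Hv^2$. Hence $L'=\int_\Sigma vH\,dS$, and
\begin{equation}\label{second}
L''=J(\Sigma,v):=\int_\Sigma\Bigl(|\nabla_\Sigma v|^2+(2H^2-|B|^2)\,v^2\Bigr)dS .
\end{equation}
(An equivalent formula appears in \cite{AV}.) On a minimal hypersurface $J$ is the stability form, and we use the instability of the catenoid.

On the catenoid $\mathcal C=\{x_1^2+x_2^2=\cosh^2x_3\}$, for $\varphi=\varphi(x_3)$,
\[
J(\mathcal C,\varphi)=2\pi\int_\R\Bigl(\varphi'^2-\frac{2\varphi^2}{\cosh^2x_3}\Bigr)dx_3 .
\]
This is negative for a wide smooth cutoff function $\varphi\ge0$. If $p>3$, multiply $\varphi$ by a wide cutoff in the other $p-3$ variables. We obtain a compactly supported $v_0\ge0$ with $J(\mathcal C\times\R^{p-3},v_0)<0$.

Intersect the solid $\{x_1^2+x_2^2<\cosh^2x_3\}\subset\R^p$ with a large ball and round off the edge. Its boundary is then a smooth closed hypersurface on which $J(\,\cdot\,,v_0)<0$. Approximate a defining function of this hypersurface in $C^2$, and a smooth extension of $v_0+\varepsilon$ in $C^1$, by polynomials. After passing to a component, we get a closed connected real-analytic hypersurface $\Sigma$ and a real-analytic function $v>0$ on it with $J(\Sigma,v)<0$.

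By the Cauchy--Kovalevskaya theorem there is a harmonic function $u$ near $\Sigma$ with $u=0$ and $\partial_\nu u=1/v$ on $\Sigma$. For small $\delta$, the component $\Omega$ of $\{|u|<\delta\}$ that contains $\Sigma$ is a regular lemniscate region with smooth boundary, and $\nabla u\ne0$ on $\overline\Omega$. By \eqref{second}, $L''(0)<0$. Hence
\begin{equation}\label{mid}
L(t_0)+L(-t_0)<2L(0)\qquad\text{for some }t_0\in(0,\delta).
\end{equation}

Now let $M$ be arbitrary. Dilating normal coordinates at a point gives metrics $\gamma_\varepsilon$ on $\overline\Omega$ that tend to the Euclidean metric in $C^\infty$. Each $(\Omega,\gamma_\varepsilon)$ is homothetic to a domain in $M$. Let $u_\varepsilon$ be $\gamma_\varepsilon$-harmonic in $\Omega$ and equal to $u$ on $\partial\Omega$. By the Schauder estimates, $u_\varepsilon\to u$ in $C^2(\overline\Omega)$. By the maximum principle, $u_\varepsilon:\Omega\to(-\delta,\delta)$ is proper. So for small $\varepsilon$ we have a regular lemniscate region, and the strict inequality \eqref{mid} persists for it.
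\end{proof}

\section{Applications}

\subsection{The structure of $\sigma$}\label{sec:sigma}

On a general surface the measure in \eqref{laplace} is unrestricted. Indeed, if $L$ is exponentially convex, the density $L(\re\tau)|d\tau|$ on the cylinder \eqref{cyl} is $k$-positive for all $k$, and its length function is $\omega L$. In the plane the situation is rigid.

The next theorem extends \cite[Theorem 4]{KT}, which treats $w=1$ and the levels of a polynomial above its largest critical value. The proof uses the same Parseval argument. That argument also occurs in the work of Osserman and Schiffer \cite{OS} on minimal annuli.

\begin{theorem}\label{th:sigma}
Let $(\U,\ln|f|,\I)$ be a regular lemniscate region in $\C$, and let $f$ map each level curve $m$-to-one onto a circle. For every $w$ analytic in $\U$,
\begin{equation}\label{series}
L_w(t)=\sum_{j\in\Z}\gamma_j\,e^{(2j+1)t/m},\qquad\gamma_j\ge0,\quad t\in\I .
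\end{equation}
Conversely, every series \eqref{series} that converges on $\I$ equals $L_w$ for $f=z^m$ and a suitable $w$.
\end{theorem}

\begin{proof}
Here $\omega=2\pi m$. On the strip $\re\tau\in\I$, consider the analytic function $h=w\sqrt{dz/d\tau}$. A level curve is a smooth Jordan curve, so its tangent turns by $\pm2\pi$. Hence $h(\tau+2\pi im)=-h(\tau)$, and
\[
h(\tau)=\sum_{j\in\Z}a_j\,e^{(2j+1)\tau/(2m)} .
\]
Parseval's identity applied to $L_w(t)=\int_0^{2\pi m}|h(t+i\theta)|^2d\theta$ gives \eqref{series} with $\gamma_j=2\pi m|a_j|^2$. For the converse, take $w=\sum_j(\gamma_j/2\pi)^{1/2}z^j$ on the annulus where $m\ln|z|\in\I$.
\end{proof}

Since $\prod_{j<N}(x^2-(2j+1)^2)\ge0$ at every odd integer $x$, we obtain
\[
\prod_{j=0}^{N-1}\bigl(m^2D^2-(2j+1)^2\bigr)L_w\ge0,\qquad N=1,2,\dots
\]
These inequalities do not follow from exponential convexity. For $N=m=1$ and $w=1$ this is the inequality $L''\ge L$ of \cite{OS}.

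\begin{corollary}
Let $P$ be a polynomial of degree $n\ge1$. On each interval free of critical values of $\ln|P|$, the function $|E_P(t)|$ has a representation \eqref{laplace} with $\sigma$ supported on the numbers $(2j+1)/m$, where $j\in\Z$ and $1\le m\le n$. The local maxima of $|E_P(t)|$ are exactly the finite critical values of $\ln|P|$.
\end{corollary}

\begin{proof}
Sum \eqref{series} over the components. The sum is strictly convex, so it has no local maximum inside the interval. The critical values are local maxima by Theorem~\ref{th:cusp}.
\end{proof}

\subsection{Polynomial lemniscates}

We now prove Theorem~\ref{th:arc}. Let $P$ be monic of degree $n\ge2$ and put $s=1/n$. A translation of $z$ does not change lengths, so we take $P$ \emph{centred}, meaning that its zeros sum to $0$. Let $v_1,\dots,v_{n-1}$ be its critical values, listed with multiplicity. For a segment or circular arc $A$,
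\[
|P^{-1}(A)|=\int_A\rho_P(\xi)\,|d\xi|,\qquad\rho_P(\xi)=\sum_{P(z)=\xi}\frac1{|P'(z)|}.
\]
For $P=z^n+v$ we have $\rho_P(\xi)=|\xi-v|^{s-1}$. In general, computing the resultant of $P-\xi$ and $P'$ in two ways gives
\begin{equation}\label{resultant}
\prod_{P(z)=\xi}|P'(z)|=n^n\prod_{k=1}^{n-1}|\xi-v_k| .
\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
\rho_P(\xi)\ge\prod_{k=1}^{n-1}|\xi-v_k|^{-s}.
\end{equation}

The plan is to bound the length over the whole line or circle from above, and to bound the part lying over the complement of $A$ from below by \eqref{amgm}. We shall use that a centred $P$ whose only critical value is $v$ equals $z^n+v$. Indeed, $P-v$ then has $n-(n-1)=1$ distinct zero.

The idea of the next lemma, moving one critical value and using subharmonicity, is due to Eremenko and Hayman \cite{EH}, who treat the full circle. A strict version for the circle is in \cite{Zhang}.

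\begin{lemma}\label{lem:ext}
Let $A$ be a non-degenerate closed segment or circular arc. Then $|P^{-1}(A)|$ attains its maximum over monic polynomials of degree $n$. Every maximizer has all its critical values in $A$.
\end{lemma}

\begin{proof}
The set $P^{-1}(A)$ lies on a real algebraic curve of degree at most $2n$. By Crofton's formula, its part in any disk of radius $r$ has length at most $2\pi nr$.

The preimage of a disk of radius $\delta$ and centre $v$ is covered by $n$ disks of radius $\delta^s$ about the zeros of $P-v$. So the part of $A$ in such a disk contributes at most $2\pi n^2\delta^s$, uniformly in $P$. Away from the critical values, $\rho_P$ depends continuously on $P$. Hence $|P^{-1}(A)|$ is continuous in $P$.

If the zero set $Z$ of $P$ has diameter $d$, then $|P(z)|\ge\frac d2\dist(z,Z)^{n-1}$. So $P^{-1}(A)$ is covered by $n$ disks whose radii tend to $0$ as $d\to\infty$, and its length tends to $0$. Centred polynomials with bounded $d$ form a relatively compact set. Thus the maximum is attained.

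Parametrize centred polynomials by their ordered critical points, which sum to $0$, and by $P(0)$. The parameter space is $\C^{n-1}$. The map $(v_1,\dots,v_{n-1})$ is polynomial and weighted homogeneous, and it vanishes only at the origin. It is therefore proper, and its fibres are finite.

Suppose that a maximizer $P_0$ has $v_1\notin A$. Fixing $v_2,\dots,v_{n-1}$ imposes only $n-2$ equations. Hence there is a non-constant analytic family $P_\varepsilon$, $|\varepsilon|\le r$, through $P_0$ along which these values stay fixed. Since the fibres are finite, $v_1(\varepsilon)$ is not constant. Decreasing $r$, we may assume that $v_1(\varepsilon)\notin A$ throughout.

Take $\xi\in A\setminus\{v_2,\dots,v_{n-1}\}$. The roots $z_j(\varepsilon)$ of $P_\varepsilon=\xi$ are simple, so the functions $y_j(\varepsilon)=1/P_\varepsilon'(z_j(\varepsilon))$ are analytic and zero-free. By \eqref{resultant} they are not all constant. Since $\Delta|y_j|=|y_j'|^2/|y_j|$, we get
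\[
\rho_{P_0}(\xi)<\frac1{2\pi}\int_0^{2\pi}\rho_{P_{re^{i\theta}}}(\xi)\,d\theta .
\]
Integration over $A$ contradicts the maximality of $P_0$.
\end{proof}

The following bound for a whole line is contained, in other forms, in \cite[\S5]{FN} and \cite{Zhang}. We derive it from \cite[Theorem 2]{EH}, which states that the preimage of a circle under a rational function of degree $n$ has spherical length at most $n$ times that of a great circle.

\begin{lemma}\label{lem:line}
For centred $P$, the function $\rho_P(x)-|x|^{s-1}$ is integrable on $\R$, and its integral is at most $0$.
\end{lemma}

\begin{proof}
Apply the quoted theorem to $P(Rz)$ and the real line. With $z_j(x)$ denoting the roots of $P=x$, it gives
\[
\int_\R\sum_j\frac{|z_j'(x)|}{1+|z_j(x)|^2/R^2}\,dx\ \le\ \pi nR=\int_\R\frac{|x|^{s-1}}{1+|x|^{2s}/R^2}\,dx .
\]
Since $P$ is centred, for large $|x|$ each root is a convergent Laurent series $\zeta+O(\zeta^{-1})$ in a root $\zeta$ of $\zeta^n=x$. Hence
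\[
|z_j|^2=|x|^{2s}\bigl(1+O(|x|^{-2s})\bigr),\qquad |z_j'|=s|x|^{s-1}\bigl(1+O(|x|^{-2s})\bigr).
\]
So the two integrands differ by $O(|x|^{-1-s})$, uniformly in $R$. On bounded intervals their difference is dominated by $\rho_P(x)+|x|^{s-1}$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arc}]
A) Replacing $P$ by $a^{-n}(P(az)-v)$ with a suitable $a$, we may assume that $A=[-1,1]$. Let $P$ be a centred maximizer. By Lemma~\ref{lem:ext}, all $v_k$ lie in $[-1,1]$. For $x>1$, inequality \eqref{amgm} gives
\[
\rho_P(x)+\rho_P(-x)\ge2\prod_{k}(x^2-v_k^2)^{-s/2}\ge2x^{s-1}.
\]
The last inequality is strict unless all $v_k=0$. Subtracting this from Lemma~\ref{lem:line}, we find
\[
\int_{-1}^1\rho_P\,dx\le\int_{-1}^1|x|^{s-1}dx=2n ,
\]
with strict inequality unless $P=z^n$. The polynomial $z^n$ gives equality.

B) By a rotation we may assume $v=1$, and we take $A$ closed. For a centred maximizer, Lemma~\ref{lem:ext} gives $v_k=e^{i\theta_k}$ with $|\theta_k|\le\alpha$. If $\alpha<\theta<\pi$, then
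\[
|e^{i\theta}-v_k|\,|e^{-i\theta}-v_k|=2(\cos\theta_k-\cos\theta)\le|e^{i\theta}-1|^2 ,
\]
with equality only for $\theta_k=0$. By \eqref{amgm}, $\rho_P(e^{i\theta})+\rho_P(e^{-i\theta})\ge2|e^{i\theta}-1|^{s-1}$. Therefore
\[
|P^{-1}(A)|=|E_P(0)|-\int_{\T\setminus A}\rho_P\,|d\xi|\le c_n-\int_{\T\setminus A}|\xi-1|^{s-1}|d\xi| ,
\]
with strict inequality unless $P=z^n+1$. Since $\int_\T|\xi-1|^{s-1}|d\xi|=|E_{Q_n}(0)|$, this is the stated bound. If $c_n=|E_{Q_n}(0)|$, the polynomial $z^n+1$ attains it.
\end{proof}

\begin{remark}
Part B) uses the value of $c_n$ as an input and does not give a new proof of the Erd\H{o}s conjecture. Crane \cite{Cr} proved that, among plane sets of given area, disks allow the largest area of the preimage under a monic polynomial. By analogy one may expect Theorem~\ref{th:arc} to hold for every measurable subset of a line or circle that has the same length as $A$. We have not been able to prove this.
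\end{remark}

\end{document}
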